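# Complex psd-minimal polytopes: vertices of degree six, and classifications in every dimension

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A $d$-polytope is *complex psd-minimal* (below, *minimal*) if it is a linear image of an affine slice of the cone of Hermitian positive semidefinite matrices of size $d+1$. This is the smallest possible size.

### Previous results

Goucha, Gouveia and Silva [GGS] showed that the regular hexagon is minimal and that no pentagon is. Bogart, Gouveia and Torres [BGT] showed that the minimal polygons are the triangles, the quadrilaterals and a two-parameter family of "Pappus hexagons". They also classified the combinatorial types of minimal 3-polytopes with at most seven vertices. Their main structural statement in dimension three [BGT, Proposition 4.5] is that a minimal 3-polytope with a vertex of degree six has exactly seven vertices, and so is one of four types.

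In higher dimension, polytopes with at most $d+2$ vertices and 2-level polytopes are minimal, even over the reals [GRT]. Real minimality is classified for $d\le4$ [GPRT].

The first problem in [BGT] asks for the largest number $N(d)$ of vertices of a minimal $d$-polytope. The best lower bounds I know of are $N(3)\ge10$, from [BGT], and $N(d)\ge2^d$, from cubes. Bhardwaj [B, Theorem 1.1] proved that a real psd slack factorization of size $r$ has at most $(3^r-1)/2$ vertex factors of rank one. Separating real and imaginary parts gives $N(d)<9^{d+1}/2$.

### New results

For a connected graph $G$ on $\{0,\dots,d\}$, let
$$P_G=\{y\in\mathbb R^{d+1}: y_0=0,\ |y_j-y_k|\le1\text{ for all edges }jk\}.$$
Its polar is the *symmetric edge polytope* of $G$.

**Theorem 1.** Every $P_G$ and every symmetric edge polytope is minimal. Hence $N(d)\ge6^{d/2}$ for even $d$, and $N(d)\ge14\cdot6^{(d-3)/2}$ for odd $d\ge3$.

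A triangle with a pendant edge gives the hexagonal bipyramid, which has eight vertices, two of degree six. **So Proposition 4.5 of [BGT] is false.** The failure is in Case 2 of its proof. The next theorem replaces it.

**Theorem 2.** Let $P$ be a minimal 3-polytope with a vertex $v$ of degree six, whose neighbours are $v_1,\dots,v_6$ in cyclic order. Assume that the three long diagonals of the vertex figure at $v$ are not concurrent, or that $P$ has at most eight vertices. Then $P$ is one of the nine types below. The table lists the edges other than $vv_j$ and $v_jv_{j+1}$, and $y$ is an eighth vertex.

| Type | Further edges |
|---|---|
| 1 | none |
| 2 | $v_1v_4$ |
| 3 | $v_1v_3,\ v_4v_6$ |
| 4 | $v_1v_3,\ v_1v_4,\ v_1v_5$ |
| 5 | $yv_j$ for $j=1,3,5$ |
| 6 | $yv_j$ for $j=1,3,4,6$ |
| 7 | $yv_j$ for $j=1,3,4,5$ |
| 8 | $yv_j$ for all $j$ |
| 9 | $yv_j$ for $j=1,3,5$, and $v_1v_3,\ v_3v_5,\ v_5v_1$ |

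Each type has a minimal realization in which the three diagonals are not concurrent.

Next we extend the combinatorial classification of polygons to simple polytopes of every dimension. For $k,l\ge1$ put
$$\Sigma(k,l)=\Big\{y\in[0,1]^{k+l+1}:\sum y_j=k+\tfrac12\Big\}.$$
Thus $\Sigma(1,1)$ is a hexagon and $\Sigma(1,2)$ is a truncated tetrahedron. The *wedge* of $P$ over a facet with inequality $h\ge0$ is $\{(x,t):x\in P,\ 0\le t\le h(x)\}$. Call a hexagon *Pascal* if the three points where opposite sides meet are collinear.

**Theorem 3.** For a combinatorial type of simple $d$-polytope, the following are equivalent.

1. It is obtained by iterated wedges from a product of segments and polytopes $\Sigma(k,l)$.
2. It has a minimal realization in which no 2-face is a Pascal hexagon.
3. It has a minimal realization, and each of its 3-faces has at most eight facets.

Such a polytope has at most $3d$ facets and at most $6^{d/2}$ vertices. Equality in either bound holds only for products of hexagons.

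In particular, Theorem 3 classifies the minimal simple types with at most $d+5$ facets, with no further hypothesis. By polarity it also applies to simplicial polytopes.

**Theorem 4.** A combinatorial type of $d$-polytope with $d+3$ vertices has a minimal realization if and only if it has a Gale diagram contained in four lines through the origin.

### What remains open

The condition on diagonals in Theorem 2 excludes a one-parameter subfamily of the Pappus hexagons. I have not ruled out a minimal 3-polytope with nine or more vertices that has vertices of degree six, all with vertex figures in this subfamily. This is the only reason for the side conditions in Theorem 3. The classification of minimal 3-polytopes whose vertex degrees and facet sizes are all at most four also remains open.

No proof below uses a computer.

## 2. Roots, and the proof of Theorem 1

Represent the vertices of $P$ by vectors $x_v\in\mathbb R^{d+1}$ and its facets by linear forms $h_F\ge0$. A *root* of $P$ consists of vectors $z_v\in\mathbb C^{d+1}$ and complex linear forms $w_F$ such that
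$$|w_F(z_v)|^2=h_F(x_v)\qquad\text{for all }F,v.$$
We use the known criterion that **$P$ is minimal if and only if it has a root** ([GGS]; [BGT, Proposition 2.2]). Positive factors depending only on $F$ or only on $v$ can be absorbed by rescaling.

The criterion is invariant under polarity. A root restricts to a root of each facet $F$, inside $\ker w_F$. So faces of minimal polytopes are minimal.

Call $z$ *compatible* with a root if some real $x$ satisfies $h_F(x)=|w_F(z)|^2$ for all $F$. Modulo $x_v$ and $z_v$, the facets through $v$ and the neighbours of $v$ give a root of the vertex figure at $v$. Every other vertex of $P$ gives a vector compatible with that root.

**Proof of Theorem 1.** The vertices $y$ of $P_G$ are integral, because their tight edges form a connected spanning subgraph. Put $z=(\mathrm i^{y_0},\dots,\mathrm i^{y_d})$. For an edge $jk$ we have $\delta=y_j-y_k\in\{-1,0,1\}$, and therefore
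$$|z_j-\mathrm iz_k|^2=|\mathrm i^\delta-\mathrm i|^2=2(1-\delta).$$
This is twice the slack of $y_j-y_k\le1$, so $P_G$ has a root.

The polytope $P_{K_3}$ is a hexagon, and $P_{K_4}$ is a rhombic dodecahedron, with 14 vertices. Gluing graphs at the node $0$ gives the product of their polytopes. This yields the bounds. ∎

These graphs are the ones conjectured by Braun and Bruegge [BB] to maximize the number of facets of a symmetric edge polytope.

**Notation.** For complex numbers write $p\perp q$ if $\operatorname{Re}(p\bar q)=0$. For $p,q\ne0$ write $p\preceq q$ if $p\perp(q-p)$, that is, if $\operatorname{Re}(q/p)=1$. Write $p\prec q$ if also $p\ne q$; then $|p|<|q|$. This is a reformulation of the trinomial obstruction of [BGT]. The relation is preserved by scaling and reversed by inversion. Since $\operatorname{Re}\big((1+\mathrm is)(1+\mathrm it)\big)=1-st$,

$$p\prec q,\quad q\prec r,\quad p\prec r\quad\text{cannot all hold.}\tag{T}$$

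## 3. Vectors compatible with a polygon

Consider a root of an $m$-gon, $m\ge4$. Index its sides by $j\in\mathbb Z$, and let the vertex $v_j$, with vector $z_j$, lie on sides $j-1$ and $j$. Three consecutive forms $w_j$ are independent. After rescaling the pairs $(w_j,h_j)$, not necessarily periodically,
$$w_j=w_{j-1}-b_jw_{j-2}+a_jw_{j-3},\qquad h_j=h_{j-1}-|b_j|^2h_{j-2}+|a_j|^2h_{j-3},\tag{1}$$
with $a_j,b_j\ne0$. The coefficients in the second identity are found by evaluating both identities at $v_{j-2},v_{j-1},v_j$.

Let $z$ be compatible and put $u_j=w_j(z)$. The identity
$$|\alpha-\beta+\gamma|^2-|\alpha|^2+|\beta|^2-|\gamma|^2=2\operatorname{Re}\big((\alpha-\beta)\overline{(\gamma-\beta)}\big)$$
turns (1) into
$$(u_{j-1}-b_ju_{j-2})\perp(a_ju_{j-3}-b_ju_{j-2}).\tag{2}$$
The expression on the right of (2) equals $u_j-u_{j-1}$.

**Lemma 5.** If $m\ge5$, then $m=6$. In that case put $D_j=\operatorname{span}(z_j,z_{j+3})$ and $r_j=w_j/w_{j-1}$. Let $A_j,V_j,B_j$ be the values of $r_j$ at $z_{j+2},z_{j+3},z_{j+4}$. Then $A_j\prec V_j\prec B_j$, and the following hold.

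(a) If $z$ is compatible and $w_j(z)=0$, then $w_{j-1}(z)=0$ or $w_{j+1}(z)=0$.

(b) Let $z$ be compatible, with $r_j(z)\in\mathbb C^*$. If $z\in D_j$, then $r_j(z)=V_j$. If $z\in D_{j-1}$, then $A_j\preceq r_j(z)$. If $z\in D_{j+1}$, then $r_j(z)\preceq B_j$.

(c) Call the root *ordinary* if every compatible vector lies in $D_1\cup D_2\cup D_3$. If it is not ordinary, then every $B_j/A_j$ is real, and the long diagonals of the real hexagon are concurrent.

**Proof.** *The coefficients.* Put $c_j=a_j/(b_{j-1}b_j)$. Take a multiple of $z_1$ with $u_0=u_1=0$ and $u_2=u_3=1$. Then $u_4=1-b_4\ne0$, and (2) with $j=4$ gives $b_4\prec1$. Also $u_{-1}/u_{-2}=a_1/b_1$ and $u_{-3}\ne0$, so (2) with $j=0$ gives $c_1\prec1$. Shifting indices, we may write
$$1/b_j=1+\mathrm is_j,\qquad 1/c_j=1+\mathrm it_j,\qquad s_j,t_j\in\mathbb R\setminus\{0\}.$$

For $j=5$, (2) reads $(1-b_4-b_5)\perp b_5(b_4c_5-1)$. Dividing by $b_4b_5$ gives
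$$(1+s_4s_5)\perp(1/b_4-c_5).$$
The second number has real part $1-|c_5|^2>0$. Hence $s_4s_5=-1$, which means $b_4+b_5=1$. So $b_{j+1}=1-b_j$ for all $j$, and $u_4=b_5$, $u_5=a_5\ne0$.

For $j=6$, (2) now reads $(1-c_5)\perp(1-c_6)$. As $1/(1-c_j)=1-\mathrm i/t_j$, this gives $t_5t_6=-1$, which means $c_5+c_6=1$. Consequently $u_6=b_4b_5(c_5+c_6-1)=0$. Together with $u_5\ne0$, this forces $m=6$.

Shifting the computed values gives $(A_j,V_j,B_j)=(b_{j+1}c_j,\ b_{j+1},\ 1)$. Thus $A_j\prec V_j\prec B_j$, and $D_j$ is the kernel of $p_j=w_j-b_{j+1}w_{j-1}$.

Write $b,c,s,t$ for $b_4,c_4,s_4,t_4$, so that $1-b=\mathrm isb$ and $1-c=\mathrm itc$. By (1),
$$p_4=b\,\big(p_3-c\,p_2+(b+c-1)w_2\big).\tag{3}$$

*Part (a).* We may assume $u_1=0$ and $u_2=1$. Then (2) with $j=3,4$ gives $(u_3-1)\perp1$ and $(u_3-b)\perp b$. As $(1-b)\perp b$, also $(u_3-1)\perp b$. Since $b\notin\mathbb R$, we get $u_3=1$, and so $u_0=0$.

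*Equations for (b) and (c).* If $u_2=0$, then by (a) the vector $z$ is a multiple of $z_2$ or $z_3$. So assume $u_2=1$. Write $p_2(z)=b\xi$ and $p_3(z)=bc\eta$. By (3),
$$p_4(z)=b^2c\,(\eta-\xi+1+st).$$
The conditions (2) for $j=3,4,5$ become
$$\xi\perp(\mathrm is-c\eta),\qquad \eta\perp(\mathrm it+b\xi),\qquad (\eta-\xi+1+st)\perp\mathrm i(1+\eta).$$
With $\eta\bar\xi=\omega_1+\mathrm i\omega_2$, these are
$$\begin{aligned}
\omega_1+t\omega_2&=s(1+t^2)\operatorname{Im}\xi,\\
\omega_1-s\omega_2&=-t(1+s^2)\operatorname{Im}\eta,\\
\omega_2&=\operatorname{Im}\xi+st\operatorname{Im}\eta.
\end{aligned}\tag{4}$$

*Part (b).* The first claim is clear. If $\xi=0$, then $\eta$ is real by (4), and $r_3/A_3=1+(1+\eta)/(\mathrm it)$ has real part 1. If $\eta=0$, then $\xi$ is real, and $B_2/r_2=1+(1-\xi)/(\mathrm is)$ has real part 1. Shifting indices gives the other two claims.

*Part (c).* Eliminating $\omega_1,\omega_2$ from (4) gives
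$$t(1-st)(\operatorname{Im}\xi-\operatorname{Im}\eta)=0.$$
Suppose $st\ne1$, and let $\theta$ be the common imaginary part. If $\theta=0$, then (4) gives $\eta\bar\xi=0$, so $z\in D_2\cup D_3$. If $\theta\ne0$, then $\omega_2=\theta(\xi-\eta)$, and the last equation of (4) gives $\xi-\eta=1+st$. So $z\in D_4=D_1$. Hence the root is ordinary.

If the root is not ordinary, it follows that $s_jt_j=1$ for every $j$. Then $b_{j+1}=\bar c_j$, so $B_j/A_j$ is real. Also $|b|^2+|c|^2=1$. The real diagonals are defined by the forms $h_j-|b_{j+1}|^2h_{j-1}$. These satisfy (3) with $b,c,w_2$ replaced by $|b|^2,|c|^2,h_2$. So they are dependent, and the diagonals are concurrent. ∎

Thus the facet sizes and vertex degrees of a minimal 3-polytope lie in $\{3,4,6\}$. By (a), all facets at a vertex of degree six are triangles. Dually, all vertices of a hexagonal facet have degree three. These consequences are also in [BGT].

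## 4. The nine types

We prove that the list in Theorem 2 is complete. Call $v_1,\dots,v_6$ the *ring*, and call a vertex *inner* if it is neither $v$ nor on the ring.

If $v_1$ has degree six, its neighbours in cyclic order are $v,v_2,p,m,q,v_6$. Call $(p,m,q)$ its *fan*. Consecutive neighbours are adjacent, since the facets at $v_1$ are triangles. Every statement about $v_1$ also applies after rotating or reflecting the ring.

### 4.1. Setup

Until §4.4, assume that the diagonals at $v$ are not concurrent. Then the root of the vertex figure is ordinary. Say that a vertex $y$ is *on* $D_j$ if $z_y$ modulo $z_v$ lies in $D_j$.

Let $r$ be the form of the facet $vv_1v_2$ divided by that of $vv_6v_1$. It is finite and nonzero on the set $\Omega$ of vertices other than $v,v_6,v_1,v_2$. Put
$$A=r(v_3),\quad V=r(v_4),\quad B=r(v_5),\qquad \mathcal L=\{\zeta:A\preceq\zeta\},\quad \mathcal C=\{\zeta:\zeta\preceq B\}.$$
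Reflection inverts $r$ and exchanges the roles of $\mathcal L$ and $\mathcal C$. Two distinct points of $\mathcal L$ have non-real ratio, and the same holds for $\mathcal C$.

For $y\in\Omega$ we have the following facts.

**(F1)** $r(y)\in\mathcal L\cup\mathcal C$. If $r(y)\notin\mathcal C$, then $y$ is on $D_3$ only. If $r(y)\notin\mathcal L$, then $y$ is on $D_2$ only.

This is Lemma 5(b),(c), since $V\in\mathcal L\cap\mathcal C$.

**(F2)** $r(y)=A$ only for $y=v_3$, and $r(y)=B$ only for $y=v_5$.

Indeed $A\notin\mathcal C$ by (T), so $r(y)=A$ puts $y$ on $D_3$. As $r$ is injective on this projective line, $y$ lies in both facets through $vv_3$. The case of $B$ is symmetric.

**(F3)** Let $y,y'\in\Omega$ satisfy $r(y)\prec r(y')$, $y\ne v_3$ and $y'\ne v_5$. Then one of the two values is in $\mathcal L\setminus\mathcal C$ and the other is in $\mathcal C\setminus\mathcal L$.

By (F2) and (T), the two values cannot both be in $\mathcal L$, or both in $\mathcal C$.

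### 4.2. Some ring vertex has degree six

Let $v_1$ have fan $(p,m,q)$. Lemma 5 applies to the vertex figure at $v_1$, with the same function $r$. It gives $r(p)\prec r(m)\prec r(q)$. Moreover, either $r(q)/r(p)$ is real, or that root is ordinary. In the second case, (F1) and (F2) with the roles of $v$ and $v_1$ exchanged give
$$r(p)\prec r(y)\quad\text{or}\quad r(y)\prec r(q)\qquad\text{for all }y\in\Omega\setminus\{p,q\}.\tag{5}$$

**Step 1: $p=v_3$, or $q=v_5$, or $m\in\{v_3,v_5\}$.**

Otherwise (F3) applies to $(p,m)$ and to $(m,q)$. After a reflection, $r(p),r(q)\in\mathcal L\setminus\mathcal C$ and $r(m)\prec B$. The ratio $r(q)/r(p)$ is not real, so (5) applies to $y=v_5$. Since $r(p)\notin\mathcal C$, it gives $B\prec r(q)$. Now $r(m),B,r(q)$ violate (T).

**Step 2: $m\notin\{v_3,v_5\}$.**

By symmetry suppose $m=v_3$, so that $r(p)\prec A\prec r(q)$. The vertex $p$ lies inside the cycle $v_1v_2v_3$, meaning on the side away from $v$.

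We claim that $q=v_4$ or $q$ is on $D_3$ only. Suppose $q\ne v_4$. By (T), neither $r(p)\prec V$ nor $V\prec r(q)$ holds. So (5) fails, and $r(q)/r(p)$ is real. Since $|r(p)|<|A|$, we have $r(p)\notin\mathcal L$, so $r(p)\in\mathcal C$. Hence $r(q)\notin\mathcal C$, which proves the claim.

If $q\ne v_4$, the neighbours of $v_3$ are $v,v_2,p,v_1,q,v_4$. Apply the claim with $v_1$ and $v_3$ exchanged. As $q\ne v_6$, it puts $q$ on $D_1$ only, a contradiction.

If $q=v_4$, then $p,v_1,v_4,v,v_2$ are consecutive neighbours of $v_3$. So $v_3$ has a sixth neighbour $n$, which lies inside the cycle and is adjacent to $v_2$. Then $v_2$ is adjacent to $p,v_1,v,v_3,n$, and so has degree six. Its whole fan lies inside the cycle, contradicting Step 1.

**Step 3: $p=v_3$ and $q=v_5$.**

By Steps 1 and 2 and a reflection, $p=v_3$. So $r(m)\in\mathcal L$. Suppose $q\ne v_5$. By (F3) and (F1),
$$m\text{ is on }D_3\text{ only},\qquad q\text{ is on }D_2\text{ only}.\tag{6}$$
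In particular $m$ and $q$ are inner.

The vertex $v_3$ has consecutive neighbours $v_4,v,v_2,v_1,m$, and hence a sixth. That neighbour is $v_5$, since otherwise (6), applied at $v_3$, would put $m$ on $D_1$.

Then $v_5$ has consecutive neighbours $v_6,v,v_4,v_3,m$, and a sixth neighbour $q'\ne v_1$. By (6), applied at $v_5$, the vertex $q'$ is inner and on $D_1$ only. So $q'\ne q$. Hence $v_6$ has degree six, and both ends $q,q'$ of its fan are inner. This contradicts Steps 1 and 2.

**Conclusion.** The fan of $v_1$ is $(v_3,m,v_5)$. If $m=v_4$, then $P$ has type 4. Otherwise $m$ is inner, and $v_3$ has degree six. Step 3 at $v_3$ gives the facets $v_3mv_5$ and $v_3v_4v_5$, so $P$ has type 9.

### 4.3. No ring vertex has degree six

Each ring vertex now meets at most one further edge. If there is no inner vertex, the further edges form a noncrossing matching of chords. A single short chord creates a pentagon. This leaves types 1, 2 and 3.

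Otherwise we may assume that $v_1$ has an inner neighbour $y$. Since $v_1$ has degree four, the facet $G$ containing $y,v_1,v_2$ is a triangle or a quadrilateral $yv_1v_2y'$.

Suppose $G$ is a quadrilateral with $y'\ne v_3$. Then $v_2$ has degree four. The vertex $y'$ meets two further edges, so it is inner. In the vertex figure at $v_1$, let sides $j-2,j-1,j$ be $vv_6v_1$, $vv_1v_2$ and $G$. With the scaling of (1), we get $r(y)=b_j$ from (1) and $r(y')\preceq b_j$ from (2). Equality is impossible because $y'$ is not on side $j-3$. So $r(y')\prec r(y)$.

By (F3), one of $y,y'$ is on $D_2$ only and the other is on $D_3$ only. The same argument at $v_2$ puts one of them on $D_1$, a contradiction.

Thus $G$ is $yv_1v_2$ or $yv_1v_2v_3$. Repeating the argument around the ring determines all facets. The vertex $y$ is the only inner vertex, and it misses no two consecutive ring vertices. Its degree is 3, 4 or 6, which gives types 5 to 8.

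### 4.4. At most eight vertices

Now drop the assumption on the diagonals, and assume that there is at most one inner vertex $y$. Section 4.3 used (F3) only when there were two inner vertices, so it still applies.

If $v_1$ has degree six, then up to reflection its fan is one of the following.

- $(v_3,v_4,v_5)$ gives type 4.
- $(v_3,y,v_5)$ forces $v_5$ to be the sixth neighbour of $v_3$, giving type 9.
- $(v_3,y,v_4)$ and $(y,v_3,v_4)$ give $v_3$ degree five.
- $(y,v_3,v_5)$ gives $v_5$ degree five.
- $(y,v_4,v_5)$ gives $v_2$ degree five if $v_2v_4$ is an edge, and gives $v_4$ degree five otherwise.

Degree five is impossible, so the list in Theorem 2 is complete.

## 5. Constructions

### 5.1. Proof of (1)⇒(2) in Theorem 3

Put $n=k+l+1$. Consider the polytope
$$x_j\le x_{j+1}\le9x_j\quad(1\le j\le n),\qquad x_1=1,\quad x_{n+1}=5\cdot9^k.$$
The substitution $y_j=\log_9(x_{j+1}/x_j)$ identifies it, face by face, with the slice $\sum y_j=k+\log_95$ of the cube. So it has the combinatorial type of $\Sigma(k,l)$.

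At a vertex, the ratios $x_{j+1}/x_j$ are $l$ ones, one five and $k$ nines. Define $z$ by $z_1=1$, replacing the ratios $1,5,9$ by $1,\,2+\mathrm i,\,3$. Then $|z_j|^2=x_j$ and $z_{n+1}=(2+\mathrm i)3^kz_1$. Checking the three ratios gives
$$2|z_{j+1}-z_j|^2=x_{j+1}-x_j,\qquad 2|3z_j-z_{j+1}|^2=9x_j-x_{j+1}.$$
This is a root in $\mathbb C^n$.

A hexagonal face fixes all but three ratios. Three of the $x_j$ then serve as homogeneous coordinates, and opposite sides meet at the three coordinate points. So the hexagon is not Pascal.

These roots have a coordinate equal to 1 at every vertex, as does the obvious root of $[0,1]$. Identifying these coordinates gives a root of any product.

For a wedge over $F$, use the vectors $(z_v,0)$ and $(z_v,w_F(z_v))$, and the two new forms $t$ and $w_F-t$. This is again a root. Hexagonal faces of products and wedges are affine copies of earlier ones, so none is Pascal. ∎

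### 5.2. Existence of the nine types

We construct the polars. Each has a non-Pascal hexagonal facet, which is the dual of the required condition. Types 4 and 9 are polar to the wedge over a hexagon and to $\Sigma(1,2)$, so §5.1 covers them.

Let $H$ be the hexagon of §5.1, given by $1\le x\le9$, $x\le y\le9x$ and $5\le y\le45$. In cyclic order, the linear parts of its inequalities are
$$(\ell_1,\dots,\ell_6)=(x,\ 9x-y,\ -y,\ -x,\ y-x,\ y).$$
Let $\tilde\ell_j$ be the same forms with 3 in place of 9.

For a finite set $T\subset\mathbb C^2$, let $T'$ be its image under $(x,y)\mapsto(|x|^2,|y|^2)$. Call $T$ *good* if there are $\kappa>0$ and $\mu_j\in\mathbb C$ such that
$$\kappa\,|\tilde\ell_j-\mu_j|^2=\ell_j-\min_{T'}\ell_j\qquad(1\le j\le6)$$
at corresponding points. The complex vertices of $H$ form a good set, with $\kappa=2$. Put $\theta=(1+\mathrm i)/2$. Substitution shows that the following sets are good, with $\kappa=1$ and with $\mu_j$ the value of $\tilde\ell_j$ at a point minimizing $\ell_j$.

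| Type | $T$ |
|---|---|
| 1 | $(0,0)$ |
| 2 | $(0,0),(0,1)$ |
| 5 | $(0,0),(0,1),(1,1)$ |
| 6 | $(0,0),(0,1),(\mathrm i,1),(\mathrm i,0)$ |
| 7 | $(0,0),(0,1),(\theta,1),(\theta,\theta)$ |

For type 8, let $T$ be the complex vertex set of $H$.

In each case the normal fan of $H$ refines that of $\operatorname{conv}T'$. So $\operatorname{conv}(H\times\{0\}\cup T'\times\{1\})$ is defined by
$$0\le t\le1,\qquad \ell_j\ge(1-t)\min_H\ell_j+t\min_{T'}\ell_j.$$
Multiply the complex points and constants $\mu_j$ of each layer by that layer's $\sqrt\kappa$, and interpolate the constants linearly in $t$. This gives a root. The polar has the indicated type.

For type 3, put $c=2+\mathrm i$. Use the following real and complex facet forms in the coordinates $(x_0,x,y,t)$:
$$\begin{array}{lllllll}
x-x_0,&9x_0-x,&y-5x_0,&45x_0-y,&t,&9x-y+t,&y-x+t;\\
x-x_0,&3x_0-x,&y-cx_0,&3cx_0-y,&t,&3x-y+t,&y-x+\mathrm it.
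\end{array}$$
The real polytope is a square pyramid with two opposite base vertices truncated. Its vertices are those of $H$, the apex $(0,0,0,1)$, and the two points $(1,1,45,36)$ and $(1,9,5,4)$.

Use $(0,0,0,1)$ for the apex. For the last two points use $(1,1,3c,3+3\mathrm i)$ and $(1,3,c,-1-\mathrm i)$. Their nonzero real slacks are $(8,40,36,80)$ and $(8,40,4,80)$, exactly twice the squared moduli of the complex ones. This completes the proof of Theorem 2. ∎

## 6. An obstruction from Gale transforms

Fix a root of a $d$-polytope, and a set $I$ of $d+3$ vertices whose real and complex vectors both span. Let $g_j\in\mathbb R^2$ and $\gamma_j\in\mathbb C^2$, for $j\in I$, be Gale transforms of $(x_j)$ and $(z_j)$.

**Lemma 6.** There is $\kappa>0$ such that
$$|\det(\gamma_j,\gamma_k)|^2=\kappa\,|\det(g_j,g_k)|\ne0\tag{7}$$
whenever $I\setminus\{j,k\}$ consists of a simplex facet and one more vertex. Equation (7) cannot hold for all pairs from five indices.

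**Proof.** Take a flag $\emptyset=F_{-1}\subset F_0\subset\dots\subset F_d=P$. Call a set $S$ of vertices *adapted* to it if $S$ has exactly one vertex in each $F_j\setminus F_{j-1}$. Choose facets $G_j$ with $G_j\cap F_j=F_{j-1}$, for $0\le j\le d$.

The real and complex matrices of values of these facets on $S$ are triangular with nonzero diagonal. Hence
$$|\det z_S|^2/|\det x_S|=|\det h_G|/|\det w_G|^2,$$
and the left side depends only on the flag. Two flags differing in one face have a common adapted set. Any two flags are joined by such changes, so the ratio is constant.

A simplex facet together with one more vertex is adapted to a flag. The minors of a Gale transform are, up to signs and a common factor, the complementary maximal minors. This proves (7).

Now suppose (7) holds for all pairs from $1,\dots,5$. After relabelling and changing signs, $\det(g_j,g_k)>0$ for $j<k$. For $j=2,3,4$ put $\tau_j=\det(\gamma_1,\gamma_j)/\det(\gamma_j,\gamma_5)$. The Plücker relation gives
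$$\tau_k-\tau_j=\frac{\det(\gamma_1,\gamma_5)\det(\gamma_j,\gamma_k)}{\det(\gamma_j,\gamma_5)\det(\gamma_k,\gamma_5)}.$$
Comparing with the same identity for the $g_j$, we get $|\tau_k-\tau_j|^2=|\tau_k|^2-|\tau_j|^2>0$ for $j<k$. So $\tau_j\prec\tau_k$ for all $j<k$, contradicting (T). ∎

**Corollary 7.** No realization of the cyclic 4-polytope with eight vertices is minimal.

**Proof.** Its facets are the unions of two disjoint, cyclically consecutive pairs from $1,\dots,8$. Take $I=\{1,\dots,7\}$. Deleting any two of $1,2,3,5,7$ from $I$ leaves a set containing a facet. This contradicts Lemma 6. ∎

**Proof of Theorem 4.** We use the standard theory of planar Gale diagrams [G, §6.3]. The rows of the slack matrix are the nonnegative dependencies among the $g_j$ with minimal support.

*Sufficiency.* Choose a realization whose Gale vectors have the form $\pm\mu e$, with $\mu\ge0$ and
$$e\in\{(1,0),\,(0,1),\,(1,1),\,(1,1+s^2)\}$$
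for a fixed real $s\ne0$. Define $\gamma_j$ by replacing $\pm\mu$ with $\sqrt\mu$, and $1+s^2$ with $1+\mathrm is$. Then $|\det(\gamma_j,\gamma_k)|^2=|\det(g_j,g_k)|$ for all pairs.

Each row of the slack matrix is the entrywise squared modulus of a dependency among the $\gamma_j$. This is immediate for supports of size one or two, and follows from Cramer's rule for size three. These dependencies lie in a space of dimension $d+1$, so they give a root.

*Necessity.* Take a Gale diagram of the type with the least number $m$ of lines, and suppose $m\ge5$. Of its $2m$ rays, no two consecutive ones are empty, since otherwise the two opposite rays could be merged.

Choose one vertex for each occupied ray, and consider a root of any realization. Two chosen vertices on opposite rays form the complement of a facet. The values of that facet give $\gamma_k=\tau\gamma_j$ and $g_k=-|\tau|^2g_j$ for some $\tau\ne0$. So these two vertices are interchangeable in (7).

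By Lemma 6, it now suffices to show that any two lines carry two of three occupied rays that positively span the plane. Indeed, such a triple is the complement of a simplex facet.

Take occupied rays $p,q$ on the two lines. If the open sector between $-p$ and $-q$ contains an occupied ray, we are done. Otherwise it contains at most one ray, and one of $-p,-q$ is occupied, say $-p$. The open sector between $p$ and $-q$ then contains at least $m-3\ge2$ rays. One of them is occupied, and it positively spans the plane together with $-p$ and $q$. ∎

## 7. Simple polytopes

We finish the proof of Theorem 3. For $d\le2$ the equivalence follows from Lemma 5 and §5.1, so let $d\ge3$.

Call a simple polytope *admissible* if each 3-face is a tetrahedron, a triangular prism, a cube, a hexagonal prism, a wedge over a hexagon, or a truncated tetrahedron. By Euler's formula, the first three are the simple 3-polytopes with only triangles and quadrilaterals as facets. The last three are the polars of the simplicial types 8, 4 and 9.

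By Theorem 2, each of conditions (2) and (3) implies admissibility. In particular (2) implies (3). It remains to prove that a minimal admissible polytope $P$ satisfies (1).

### 7.1. Local data determine the polytope

Fix a vertex $v$ and let $N$ be the set of facets through it. For $a\in N$, the edge at $v$ that leaves $a$ ends on a new facet $\lambda a$.

For distinct $a,b\in N$, the two corresponding edges span a 2-face. List the facets cutting out its sides in cyclic order. The resulting cycle $C(a,b)$ has one of the forms
$$(a,b,\lambda a),\qquad(a,b,\lambda a,\lambda b),\qquad(a,b,\lambda a,a^*,b^*,\lambda b).$$
The first occurs exactly when $\lambda a=\lambda b$. Call these cycles the *data* at $v$. Let $\Gamma$ be the graph on $N$ whose edges are the hexagonal pairs.

Three elements $a,b,e\in N$ determine a 3-face. Inspection of the six admissible 3-polytopes leaves the following possibilities.

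**(L0)** $\Gamma$ has no edge on $\{a,b,e\}$. The 3-face is a product of simplices, determined by the coincidences among $\lambda a,\lambda b,\lambda e$.

**(L1)** The only edge is $ab$. If $\lambda e\notin C(a,b)$, the 3-face is the prism over that hexagon. Otherwise it is the wedge over the side $\lambda e$. After leaving $e$, the pair $ab$ is still hexagonal. Its cycle is $C(a,b)$ with $\lambda e$, if present, replaced by $e$.

**(L2)** The edges are $ab$ and $ae$. Then $\lambda b=\lambda e$, and $a^*$ is the same facet in both cycles. If $b^*=e^*$, the 3-face is the wedge of the hexagon $C(a,b)$ over its side $b$. Otherwise it is a truncated tetrahedron with hexagons in $b,e,\lambda b,a^*$. The hexagon in $\lambda b$ then has cycle $(a,b,e^*,a^*,b^*,e)$.

In particular, $a^*$ is well defined for each non-isolated node of $\Gamma$.

In each case the three cycles determine the 3-face, together with the names of all its facets. Every 2-face at a neighbour $v'$ of $v$ lies in a 3-face containing $vv'$. So the data at $v$ determine the data at $v'$. Since the graph of a polytope is connected, we obtain:

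**Rigidity.** *Two admissible polytopes that have the same data at one vertex, up to renaming facets, are combinatorially equivalent.*

### 7.2. The possible data

**Claim A.** *At no vertex of $P$ does $\Gamma$ contain an induced path on four nodes.*

Suppose $b_2,a_1,b_1,a_2$ is such a path. By (L2), $\lambda a_1=\lambda a_2$ and $\lambda b_1=\lambda b_2=:q$.

Assume $a_1^*\ne a_2^*$, and move along the edge leaving $a_2$. Write $\lambda'$ for the map $\lambda$ at the new vertex. By (L2), the pair $a_1b_1$ is hexagonal there, and $\lambda'b_1=a_2^*$. By (L1), the pair $a_1b_2$ is hexagonal there, and $\lambda'b_2=q$. Now (L2) forces $a_2^*=q$. This is impossible, since they are distinct entries of $C(a_2,b_1)$.

So $a_1^*=a_2^*$, and by symmetry $b_1^*=b_2^*$. This fixes the data of the 4-face spanned by the four edges. By rigidity, there is at most one admissible type of 4-polytope containing such a path.

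The polar of the cyclic 4-polytope with eight vertices is one. Its facets are wedges over hexagons, and at the vertex $\{1,2,3,4\}$ the graph $\Gamma$ is the path $3,4,1,2$. By Corollary 7 it is not minimal, so it is not a face of $P$. This proves Claim A.

**Claim B.** *If $ab$ and $ce$ are the only edges of $\Gamma$ on four nodes $a,b,c,e$, then $C(a,b)$ and $C(c,e)$ have no facet in common.*

Take one step around the hexagon $C(c,e)$ by leaving $c$. At the new vertex:

- the pair $\{\lambda c,e\}$ is hexagonal, and so is $ab$, by (L1);
- the pairs $\{\lambda c,a\}$ and $\{\lambda c,b\}$ give the old faces $C(c,a)$ and $C(c,b)$, so they are not hexagonal;
- by (L1) for $c,e,a$, the pair $ea$ is hexagonal exactly when $\lambda c=\lambda a$, and likewise for $eb$.

Since $\lambda a\ne\lambda b$, either equality would create an induced path on four nodes. So $\lambda c\ne\lambda a,\lambda b$, and the hypothesis of the claim holds again at the new vertex.

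Suppose a facet $F$ occurs in both cycles. Walk around the second hexagon until $F$ is the next facet to be reached. Then walk around the first hexagon until the same is true there. By (L1), a step around one hexagon changes the other cycle only by replacing the facet just reached. So $F$ keeps its position in the other cycle throughout. At the end, with the current labels, $\lambda a=F=\lambda c$. We have just excluded this, so Claim B follows.

By (L2), the neighbours of any node have the same value of $\lambda$. Adjacent nodes have different values. So a component of $\Gamma$ with an edge is bipartite, with parts $X,Y$ on which $\lambda$ takes constant values $p,q$. By Claim A it is complete bipartite.

Since the entries of a cycle are distinct, the sets $\{p\},\{q\},X^*,Y^*$ are pairwise disjoint. By Claim B, their unions for different components are disjoint.

### 7.3. Realizing the data

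Consider a vertex of $\Sigma(k,l)$, with fractional coordinate $y_0$. Its graph $\Gamma$ is complete bipartite. The parts are the $l$ facets $y_j=0$ and the $k$ facets $y_j=1$ through the vertex. On these parts $\lambda$ is the facet $y_0=0$ and the facet $y_0=1$, respectively. The map $*$ sends each facet to the opposite facet of the cube.

Form the product of one $\Sigma(|Y^*|,|X^*|)$ for each component of $\Gamma$ with an edge, and one segment for each value of $\lambda$ outside all the sets $\{p,q\}\cup X^*\cup Y^*$. Wedges change the data of this product in two ways.

- A wedge over a facet through the vertex duplicates that node, with the same neighbours and the same values of $\lambda$ and $*$.
- A wedge over a facet $F$ missing the vertex adds an isolated node with $\lambda$-value $F$.

Wedges of the first kind produce the required fibres of $*$. Wedges of the second kind produce the remaining isolated nodes. The result has the same data as $P$. It is admissible by §5.1 and Theorem 2, so by rigidity it is combinatorially equivalent to $P$. This proves (1).

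### 7.4. The bounds

With $d=k+l$, the polytope $\Sigma(k,l)$ has $2d+2$ facets and $(d+1)\binom dk$ vertices. The largest vertex counts for $d=2,3,4$ are $6,12,30$. For $d\ge3$, increasing $d$ by two multiplies the largest count by less than $4(d+3)/(d+1)\le6$. So both bounds of Theorem 3 hold for $\Sigma(k,l)$, with equality only for the hexagon.

Both bounds are strict for a segment, and both are preserved by products. A wedge adds one dimension and one facet, and at most doubles the number of vertices. So it makes both bounds strict. This completes the proof of Theorem 3. ∎
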